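\documentclass[11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath,mathtools,url}
\usepackage[top=35truemm,bottom=35truemm,left=30truemm,right=30truemm]{geometry}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\oo}{\mathfrak{o}}
\newcommand{\pp}{\mathfrak{p}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\SO}{\mathrm{SO}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\Ind}{\mathrm{Ind}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\vol}{\mathrm{vol}}
\newcommand{\reg}{\mathrm{reg}}
\newcommand{\el}{\mathrm{ell}}
\newcommand{\disc}{\mathrm{disc}}
\newcommand{\good}{\mathrm{good}}
\DeclareMathOperator{\tr}{tr}
\newcommand{\1}{\mathbf{1}}
\newcommand{\ep}{\varepsilon}
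\newcommand{\tl}[1]{\widetilde{#1}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{qu}[thm]{Question}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\numberwithin{equation}{section}

\title[Unitary dual of $\SO_{2n+1}$ and $\Sp_{2n}$ in positive characteristic]
{Unitary dual of split $\SO_{2n+1}$ and $\Sp_{2n}$ in positive characteristic:\\
Good parity and automorphy}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $G$ be the split group $\SO_{2n+1}$ or $\Sp_{2n}$.
Over a $p$-adic field, Atobe and M\'inguez identified the unitary representations of good parity
with those of Arthur type.
We prove this over every local field of positive characteristic, including characteristic two,
with a stronger conclusion:
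every irreducible unitary representation of good parity is a local component
of a square-integrable automorphic representation over a global function field.
We also show, for all split reductive groups,
that Kazhdan's correspondence between close local fields preserves unitarity.
\end{abstract}

\maketitle

\section{Introduction}
Let $F$ be a non-archimedean local field.
Tadi\'c's description \cite{T} of the unitary dual of $\GL_n(F)$ is the same in every characteristic,
and its building blocks, the Speh representations, come from the discrete automorphic spectrum.
For inner forms of $\GL_n$, the case of positive characteristic was settled later,
by Badulescu, Henniart, Lemaire and S\'echerre \cite{BHLS}, using close local fields.
\vskip 10pt

Now let $G$ be the split group $\SO_{2n+1}$ or $\Sp_{2n}$.
When $F$ has characteristic zero, the role of the Speh representations is played by
the members of Arthur's local packets \cite{Ar}, which are said to be \emph{of Arthur type}.
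Atobe and M\'inguez \cite{AM} proved that these exhaust the unitary representations of good parity.
Their theorem was extended to even orthogonal groups by Hazeltine, Liu and Lo \cite{HLL},
and to metaplectic and all orthogonal groups by Chen and Zou \cite{CZ}.
In \cite{CZ} it takes a global form:
a unitary representation of good parity is a local component of the discrete spectrum over some number field.
For results outside good parity, see \cite{LLW, Lo}.
These works concern $p$-adic fields,
and the good parity theorems rest on the stabilized twisted trace formula over number fields.
\vskip 10pt

Less is known in characteristic $p>0$.
Close fields have been used to transfer the local Langlands correspondence for classical groups,
under a restriction on $p$ or a hypothesis on depths \cite{GV, AMS},
and to transfer fundamental lemmas \cite{BI}.
Globally, V.~Lafforgue \cite{VL} attaches Galois parameters to cusp forms.
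The relation of these parameters with Arthur's $\SL_2$ is studied in \cite{GLR, OA}.
These results start from an automorphic form and do not produce one with a prescribed local component.
The twisted trace formula over function fields is available in its non-invariant, unstabilized form \cite{LL}.
Our main result is the following.

\begin{thm}\label{main}
Let $F$ be a local field of any characteristic $p>0$,
and let $\pi$ be an irreducible representation of $G(F)$ of good parity.
Then the following are equivalent.
\begin{enumerate}
\item[(a)] $\pi$ is unitary.
\item[(b)] $\pi$ is of Arthur type.
\item[(c)] There are a global function field $k$, a place $v$ with $k_v \cong F$,
and an irreducible representation $\Pi \subset L^2_\disc(G(k) \backslash G(\A_k))$ such that $\Pi_v \cong \pi$.
\end{enumerate}
\end{thm}

The packets in (b) are characterized by the twisted character identity, as in characteristic zero
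(Definition \ref{def.packet}). We establish their existence along the way.
The equivalence of (a) and (c) can be stated without them.
The implication (b) $\Rightarrow$ (c) comes from an existence theorem for
discrete automorphic representations with a given, possibly non-tempered, global $A$-parameter.
That result (Theorem \ref{global}) holds over every global function field.
\par

Without any parity assumption, we prove the following.

\begin{thm}[Theorem \ref{unitarity}]\label{main2}
For every split reductive group,
Kazhdan's correspondence between representations over close local fields
preserves unitarity in both directions.
\end{thm}

It follows that the good parity part of any irreducible unitary representation of $G(F)$
satisfies (b) and (c). See Corollary \ref{goodpart}.
\vskip 10pt

Let us describe the proof of Theorem \ref{main}.
Once the packets exist, (a) $\Rightarrow$ (b) follows from \cite{AM} and Theorem \ref{main2}.
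Close fields say nothing about automorphic forms, so (c) needs a different argument.
We compare the trace formulas of $G$ and of twisted $\GL_N$,
using at an auxiliary place $w$ a test function supported on elliptic regular elements.
This removes all weighted, inseparable and endoscopic terms.
\par

The comparison is useful only if the twisted character at $w$ is nonzero on the elliptic regular set.
In characteristic zero this follows from the local integrability of characters,
which we do not have at our disposal.
We therefore use the trace formula twice.
First, we globalize an arbitrary discrete $L$-parameter
so that it becomes the Steinberg parameter at $w$, where the character is known.
This gives the non-vanishing for every discrete $L$-parameter, and hence for its Aubert dual.
Second, we globalize an $A$-parameter of good parity so that it becomes such an Aubert dual at $w$.
Both globalizations are done on the Galois side.
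\par

Several ingredients are borrowed.
Auxiliary places of this kind are used over number fields in \cite{Ar, CZ},
and the elimination of endoscopy by one stable function goes back to Kottwitz \cite{Ko}.
Moret-Bailly's theorem is used to globalize parameters in \cite{BHT}.
The lifting argument is the one of de Jong \cite{dJ}, in the form found in \cite{BHKT}.
The proof of Theorem \ref{main2} uses the signature characters of Vogan and Barbasch--Moy \cite{V, BM},
together with Ciubotaru's idea \cite{Ci} of testing them against projective modules.
Like \cite{AM}, we take Arthur's results in characteristic zero as given; see \cite{AGIKMS} for their status.
\par

In the last section we explain what is left open,
and we show that Theorem \ref{main} has no literal analogue for inner forms.

\section{Preliminaries}
Let $G$ be the split group $\SO_{2n+1}$ or $\Sp_{2n}$ over $\Z$, with $n \geq 1$.
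Put $N = 2n$ or $N = 2n+1$ accordingly, so that $\widehat{G} \subset \GL_N(\C)$.
For a non-archimedean local field $F$, we write $\oo$, $\pp$ and $q$
for its ring of integers, its maximal ideal and the order of its residue field.
Haar measures on split groups give volume $1$ to the integral points.
Parabolic induction is normalized and is denoted by $\times$ and $\rtimes$.

\subsection{Parameters and parity}
Let $S_a$ be the irreducible $a$-dimensional representation of $\SL_2(\C)$.
An \emph{$A$-parameter} for $G$ is a representation
$\psi = \bigoplus_j \rho_j \boxtimes S_{a_j} \boxtimes S_{b_j}$
of $W_F \times \SL_2(\C) \times \SL_2(\C)$ with values in $\widehat{G}$,
where the $\rho_j$ are irreducible and bounded.
It is \emph{of good parity} if every summand is self-dual of the type of $\widehat{G}$.
It is a \emph{tempered $L$-parameter} if all $b_j$ are $1$.
A representation of $W_F \times \SL_2(\C)$ is \emph{discrete}
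if it is a multiplicity-free sum of irreducible self-dual representations of one type.
For a tempered $\phi$, we write $\hat\phi$ for the $A$-parameter obtained by exchanging the two copies of $\SL_2(\C)$.
We denote by $\pi_\psi$ the product of Speh representations of $\GL_N(F)$ attached to $\psi$.
\par

We identify supercuspidal representations of general linear groups with their parameters.
For $\rho$ unitary, we say that $\rho|\cdot|^x$ is \emph{of good parity}
if $x \in \frac{1}{2}\Z$ and $\rho \boxtimes S_{2|x|+1}$ is self-dual of the type of $\widehat{G}$.
An irreducible representation of $G(F)$ is \emph{of good parity}
if all general linear factors of its supercuspidal support are.
In characteristic zero this agrees with the definition in \cite{AM}; see \cite[Lemma 2.3]{CZ}.

\subsection{Characteristic polynomials}
Let $G^+$ be $\GL_N$ if $N$ is even and $\PGL_N$ if $N$ is odd.
Let $\theta$ be the pinned involution of $G^+$ in the class of $g \mapsto {}^tg^{-1}$,
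and put $\tl{G} = G^+\theta$.
We extend $\pi_\psi$ to a representation $\tl\pi_\psi$ of $G^+(F) \rtimes \langle\theta\rangle$
by the Whittaker normalization.
The letter $X$ stands for $G$ or $\tl{G}$,
and $X^0$ for the group $G$ or $G^+$ which acts on it by conjugation.
\par

Let $A$ be the affine $n$-space of monic palindromic polynomials of degree $2n$.
Define $\chi \colon X \to A$ as follows.
Take the characteristic polynomial of $\gamma \in G$, or that of $g\theta(g)$ for $g\theta \in \tl{G}$,
and divide it by $t-1$ if its degree is odd.
Put $X_a = \chi^{-1}(a)$, and let $A^\reg$ be the open set of separable polynomials.
For a field $k$ and $a \in A^\reg(k)$,
the \'etale algebra $E_a = k[t]/(a)$ has the involution $\bar{t} = t^{-1}$.
We write $K_a$ for the fixed algebra and $T_a$ for the torus $\{z \in E_a^\times \mid z\bar{z} = 1\}$.
Let $A^\el(k)$ be the set of $a \in A^\reg(k)$ for which $T_a$ is anisotropic.
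This means that $a$ has no factor $PP^*$, with $P$ non-constant and $P^*$ its monic reciprocal.

\begin{lem}\label{fibres}
Let $k$ be any field and let $a \in A^\reg(k)$.
Then $\chi$ is smooth along $X_a$, the set $X_a(k)$ is non-empty,
and $X_a$ is a homogeneous space under $X^0$ with scheme-theoretic stabilizer $T_a$.
\end{lem}
\begin{proof}
The matrix $\gamma$ or $g\theta(g)$ has distinct eigenvalues.
Hence, over $\bar{k}$, every point of $X_a$ is conjugate into $D$ or $D\theta$,
where $D$ is the diagonal torus, and its stabilizer is then diagonal.
One reads off that the stabilizer is $T_a$.
(In $\PGL_{2n+1}$, normalize the middle entry to be $1$.)
On $D$ or $D\theta$, the map $\chi$ is the composite of two maps.
The first is a smooth surjection onto $\mathbb{G}_m^n$ whose fibres are the $D$-conjugacy classes.
The second is $(t_j) \mapsto \prod_j (t-t_j)(t-t_j^{-1})$,
which is a torsor under the Weyl group of $G$ over $A^\reg$.
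This gives smoothness and homogeneity.
\par

For $\Sp_{2n}$, a rational point is given by multiplication by $t$ on $E_a$,
with the form $\mathrm{Tr}(cx\bar{y})$ for a unit $c$ such that $\bar{c} = -c$.
Points of $\tl{G}$ are bilinear forms.
Here we take the same form with $\bar{c} = (-1)^{N+1}tc$, which is solvable by Hilbert 90,
and we add a line if $N$ is odd.
For $\SO_{2n+1}$, the classes of $\mathrm{GSpin}_{2n+1}$ above $a$ form a $\mathbb{G}_m$-torsor.
So one of them is rational, and it has a rational point on Steinberg's cross-section \cite{St}.
\end{proof}

Let $F$ be a non-archimedean local field.
For $f \in C_c^\infty(X(F))$, let $\chi_*f$ be the push-forward to $A(F)$ of the measure $f(g)dg$.
It is concentrated on $A^\reg(F)$, where it has a locally constant density.
We say that $f \in C_c^\infty(G(F))$ and $\tl{f} \in C_c^\infty(\tl{G}(F))$ \emph{match} if
\[
\chi_*f = \chi_*\tl{f}.
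\]
A function is \emph{elliptic} if it is supported above $A^\el(F)$.
For $\delta$ above $A^\el(F)$, put $O_\delta(f) = \int_{X^0(F)} f(g^{-1}\delta g)dg$.

\begin{lem}\label{balanced}
Every $a_0 \in A^\el(F)$ has a compact open neighborhood $U \subset A^\el(F)$
with the following properties, for $X = G$ and for $X = \tl{G}$.
\begin{enumerate}
\item The number $\nu_X$ of $X^0(F)$-orbits in $X_a(F)$ is the same for all $a \in U$.
\item Every measure on $U$ with locally constant density is of the form $\chi_*f$,
where $f$ is supported above $U$ and $O_\delta(f)$ depends only on $\chi(\delta)$.
\end{enumerate}
\end{lem}
We call a function $f$ as in (2) \emph{balanced}.
\begin{proof}
By the inverse function theorem, $a$ near $a_0$ is the characteristic polynomial of
an element $t(a) \in T_{a_0}(F)$ which depends continuously on $a$.
This identifies $T_a$ with $T_{a_0}$.
Let $\delta_1, \dots, \delta_\nu$ represent the orbits in $X_{a_0}(F)$.
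They are finite in number because $H^1(F, T_{a_0})$ is finite.
If $X = G$, multiply them by $t(a)/t(a_0)$.
If $X = \tl{G}$, multiply them by a continuous solution $z \in E_{a_0}^\times$ of $z/\bar{z} = t(a)/t(a_0)$.
The resulting points of $X_a(F)$ have the same stabilizers and the same relative cohomology classes,
so they represent the orbits in $X_a(F)$.
This proves (1).
\par

It also shows that a compact set meets all orbits above $U$.
Choose $f^0 \geq 0$ supported above $U$ and positive on this set.
The function $\delta \mapsto O_\delta(f^0)$ is positive, invariant and locally constant above $U$.
Divide $f^0$ by it, and multiply by a suitable function of $\chi(\delta)$.
\end{proof}

\subsection{Results in characteristic zero}
In this subsection $F$ is $p$-adic. We use the following facts.
\begin{enumerate}
\item[(A1)]
For each $A$-parameter $\psi$ there are a non-empty finite set $\Pi_\psi$ of irreducible unitary representations,
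a signed sum $\Theta_\psi = \sum_{\pi \in \Pi_\psi} \pm \tr\pi$, and a function $S_\psi$ on $A^\reg(F)$ such that
\[
\Theta_\psi(f) = \int S_\psi \, d\chi_*f, \qquad
\tr\tl\pi_\psi(\tl{f}) = \int S_\psi \, d\chi_*\tl{f}.
\]
For tempered parameters all signs are $+$.
Their packets partition the tempered dual, compatibly with parabolic induction,
and the discrete parameters give the discrete series
(\cite[Theorems 1.5.1, 2.2.1]{Ar}, \cite{M2}).

\item[(A2)]
Every $f$ has a matching $\tl{f}$ (\cite[Corollary 2.1.2]{Ar}).
Two functions match if and only if $\Theta_\phi(f) = \tr\tl\pi_\phi(\tl{f})$
for all tempered $\phi$ (\cite[Sections 2.1, 2.2]{Ar}).
If $h$ is a spherical function on $G^+(F)$, then $h\theta$ matches $b(h)$,
where $b$ is the homomorphism of spherical Hecke algebras dual to $\widehat{G} \subset \widehat{G^+}$ (\cite{LMW}).

\item[(A3)]
Put $\lambda_\psi(w) = \psi(w, d_w, d_w)$, where $d_w = \mathrm{diag}(|w|^{1/2}, |w|^{-1/2})$.
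If $\pi \in \Pi_\psi$ has supercuspidal support $(\rho_1, \dots, \rho_r; \sigma)$
and $\sigma$ has parameter $\phi_\sigma$, then
$\lambda_\psi = \lambda_{\phi_\sigma} \oplus \bigoplus_j (\rho_j \oplus \rho_j^\vee)$ (\cite{M1}).
In particular, $\psi$ is of good parity if $\pi$ is.

\item[(A4)]
For $\phi$ tempered, $\Theta_{\hat\phi}$ is the Aubert dual of $\Theta_\phi$ up to sign
(\cite[Appendix A]{X}).
Hence $S_{\hat\phi} = \pm S_\phi$ on $A^\el(F)$.

\item[(A5)]
A discrete series $\pi$, with character $\Theta_\pi$, has a pseudo-coefficient $f_\pi$.
We have $O_\gamma(f_\pi) = \overline{\Theta_\pi(\gamma)}$ for $\gamma$ elliptic regular,
and the other regular orbital integrals of $f_\pi$ vanish (\cite{K2}).
The Euler--Poincar\'e function $f_{\mathrm{EP}}$ has $O_\gamma(f_{\mathrm{EP}}) = 1$
for $\gamma$ elliptic regular (\cite{Ko}).
\end{enumerate}

Our notion of matching is the usual one.
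Indeed, the norm correspondence between $\tl{G}$ and $G$ is given by $\chi$, and the transfer factor is trivial.
By the Weyl integration formula, the two notions can therefore differ only by a positive factor depending on $a$.
This factor is $1$, as one sees from Arthur's identity for the trivial representations.

\subsection{Close fields}
From now on $F$ has characteristic $p$.
Fix $p$-adic fields $F_i$ with isomorphisms $\oo/\pp^i \cong \oo_i/\pp_i^i$ and corresponding uniformizers.
Let $H$ be a split reductive group and let $m \geq 1$.
Write $K_m$ for the $m$-th congruence subgroup of $H(\oo)$.
A function has \emph{level $m$} if it is bi-$K_m$-invariant.
A representation has \emph{level $m$} if it is generated by its $K_m$-fixed vectors.
Such representations form a direct factor of the smooth category,
equivalent to the category of modules over the Hecke algebra $\HH(H(F), K_m)$ (\cite{Be}).
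A parameter $\psi$ has level $m$ if $\pi_\psi$ does.
For fixed $m$ and all large $i$, the following hold.
\begin{enumerate}
\item[(K1)]
Kazhdan's bijection of double cosets is an isomorphism
$\HH(H(F), K_m) \to \HH(H(F_i), K_m)$, $f \mapsto f_i$ (\cite{K1}).
It preserves $f(1)$ and commutes with $f \mapsto f^*$, with $\theta$, and with the Satake isomorphisms.
We write $\pi \mapsto \pi_i$ for the induced equivalence of categories.
For given $f$ or $\pi$, two choices of $m$ give the same $f_i$ or $\pi_i$ when $i$ is large.

\item[(K2)]
The equivalence commutes with parabolic induction.
It preserves supercuspidal, square-integrable and tempered representations,
and Plancherel measures (\cite{Ga}).

\item[(K3)]
Deligne's isomorphism \cite{De} gives a bijection $\psi \mapsto \psi_i$ on parameters of level $m$.
It respects sums, duals, types and determinants,
and $(\pi_\psi)_i = \pi_{\psi_i}$ (\cite{Ga, ABPS}).
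\end{enumerate}
The two extensions of $\pi_{\psi_i}$ differ by a sign.
So there are signs $\ep_i(\psi)$ such that
\begin{equation}\label{sign}
\tr\tl\pi_{\psi_i}(\tl{f}_i) = \ep_i(\psi) \tr\tl\pi_\psi(\tl{f})
\end{equation}
for all $\psi$ and $\tl{f}$ of level $m$.
\par

A compact open set $U \subset A(F)$ is a union of cosets of $(\pp^M)^n$ in $(\pp^{-M})^n$ for some $M$.
It thus defines a set $U_i \subset A(F_i)$ for large $i$.
Put $f^U = f \cdot (\1_U \circ \chi)$.

\begin{lem}\label{close}
Let $f \in C_c^\infty(X(F))$ and let $U \subset A(F)$ be compact open. For large $i$:
\begin{enumerate}
\item $(f^U)_i = (f_i)^{U_i}$ and $\chi_*f(U) = \chi_*f_i(U_i)$;
\item if $U$ lies in $A^\el(F)$, or in $A^\reg(F) \setminus A^\el(F)$, then so does $U_i$ over $F_i$.
\end{enumerate}
\end{lem}
\begin{proof}
The map $\chi$ is defined over $\Z$.
On the support of $f$, the class of $\chi(k\varpi^\lambda k')$ modulo $\pp^M$ is therefore given by a universal formula
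in the reductions of the integral elements $k, k'$ modulo a fixed power of $\pp$.
This gives the first equality in (1), and integration gives the second.
For (2), the maps $(P, Q) \mapsto PP^*Q$ are finite \'etale over $A^\reg$.
By Hensel's lemma, whether $a$ lies in their image depends only on $a$ modulo a power of the maximal ideal,
and this power depends only on bounds for the coefficients and the discriminant of $a$.
\end{proof}

We record three consequences.
If $f_i$ and $\tl{f}_i$ match for infinitely many $i$, then $f$ and $\tl{f}$ match.
In particular, $h\theta$ matches $b(h)$ over $F$.
Finally, (A1) and (A4) give
\begin{equation}\label{aubert}
\tr\tl\pi_{\hat\phi}(\tl{f}) = \pm \tr\tl\pi_\phi(\tl{f})
\qquad \text{for $\phi$ tempered and $\tl{f}$ elliptic.}
\end{equation}

\subsection{The trace formula}\label{sec.TF}
Let $k$ be a global function field with ring of adeles $\A$.
Labesse and Lemaire \cite{LL} establish the trace formula $J_X$ for $X = G$ and $X = \tl{G}$ in every characteristic.
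We need two of its features.
\par

Suppose that $f = \otimes_x f_x$ and that $f_w$ is elliptic for some place $w$.
Then no conjugate of the support of $f$ meets a proper parabolic subspace.
The truncation is therefore trivial, and
\begin{equation}\label{geom}
J_X(f) = \int_{X^0(k) \backslash X^0(\A)} \sum_{\delta \in X(k)} f(g^{-1}\delta g) \, dg.
\end{equation}
\par

The fine spectral expansion \cite[Chapitre 14]{LL} writes $J_X(f)$, at a given level,
as a finite sum of integrals of smooth functions over compact tori.
These tori parametrize unitary families of representations induced from the discrete spectrum of Levi subgroups.
The zero-dimensional terms form the \emph{discrete part}.
They are indexed by triples $(M, \sigma, u)$,
where $\sigma$ is a unitary discrete automorphic representation of a Levi subgroup $M$ of $X^0$,
and $u$ is a regular element of the Weyl set of $M$ in $X$ which fixes $\sigma$.
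For $X = M = G$, they add up to the trace on $L^2_\disc(G(k) \backslash G(\A))$.
If $X = \tl{G}$ and $\sigma$ is fixed by no non-trivial character of $M(\A)/M(\A)^1$,
the term is a nonzero multiple of the trace of $f$ on $\Ind(\sigma)$,
extended to $\tl{G}(\A)$ by the intertwining operator of $u$.
Conjugate triples give equal terms.
\par

Fix a finite set $S$ of places and a function $f_S$.
Let $h$ run over the spherical Hecke algebra of $X^0$ outside $S$, translated by $\theta$ if $X = \tl{G}$.
By the above, $h \mapsto J_X(f_S \otimes h)$ is the integral of the Satake transform of $h$
against a finite measure on the compact set of unitary Satake parameters.
This measure is unique by the Stone--Weierstrass theorem.
We write $J_{X,c}(f_S)$ for its mass at a point $c$.
A torus of positive dimension contains only finitely many points with Satake parameter $c$.
Hence $J_{X,c}(f_S)$ is the sum of those terms of the discrete part which have Satake parameter $c$.

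\section{Main Theorem}
\subsection{Statement}
\begin{defi}\label{def.packet}
An $A$-parameter $\psi$ over $F$ \emph{has a packet} if there are
a non-empty finite set $\Pi_\psi$ of irreducible representations of $G(F)$ and signs $\ep_\pi$ such that
\[
\sum_{\pi \in \Pi_\psi} \ep_\pi \tr\pi(f) = \tr\tl\pi_\psi(\tl{f})
\]
for all matching pairs $(f, \tl{f})$.
The members of such sets are said to be \emph{of Arthur type}.
\end{defi}

By Lemma \ref{transfer} below and the linear independence of characters, $\Pi_\psi$ is unique.
We will see that every $\psi$ of good parity has a packet.
\par

Choose a prime $\ell \neq p$ and an isomorphism $\overline{\Q}_\ell \cong \C$.
By a \emph{global parameter} over $k$ we mean a formal sum $\Psi = \bigoplus_j \tau_j \boxtimes S_{b_j}$
of dimension $N$ and trivial determinant, where
\begin{itemize}
\item the $\tau_j$ are pairwise non-isomorphic, geometrically irreducible,
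self-dual $\ell$-adic Galois representations of $k$, unramified almost everywhere;
\item each $\tau_j \boxtimes S_{b_j}$ has the type of $\widehat{G}$.
\end{itemize}
By L.~Lafforgue \cite{LLaf}, $\tau_j$ corresponds to a cuspidal representation which is tempered at every place,
compatibly with the local Langlands correspondence.
So each localization $\Psi_x$ is an $A$-parameter for $G$.
We write $c(\Psi)$ for the associated family of Satake parameters.

\begin{thm}\label{global}
Let $\Psi$ be a global parameter over a global function field $k$.
Assume that at some place $w$ we have $\Psi_w = \phi$ or $\Psi_w = \hat\phi$, with $\phi$ discrete.
Then $\Psi_x$ has a packet for every $x \neq w$.
Moreover, let $V$ be a finite set of places not containing $w$, and let $\pi_x \in \Pi_{\Psi_x}$ for $x \in V$.
Then there is an irreducible $\Pi \subset L^2_\disc(G(k) \backslash G(\A))$,
with Satake parameters $c(\Psi)$ almost everywhere, such that $\Pi_x \cong \pi_x$ for all $x \in V$.
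\end{thm}

Theorem \ref{global} is proved in Section \ref{sec.global}, and Theorem \ref{main} in Section \ref{sec.main}.

\subsection{Transfer of functions}
\begin{lem}\label{conductor}
For every $m$ there is $m' \geq m$ such that, for large $i$,
every irreducible tempered representation of $G(F_i)$ of level $m$ has a parameter of level $m'$.
\end{lem}
\begin{proof}
By parabolic induction, it suffices to treat discrete series of $G$ and of the smaller groups of the same type.
There are finitely many of level $m$, by Harish-Chandra's finiteness theorem \cite{W}.
So fix one, say $\sigma$, over $F$, and let $\phi$ be the parameter of $\sigma_i$.
By Arthur's normalization of intertwining operators \cite[Section 2.3]{Ar},
the Plancherel measure of $|\cdot|^s \boxtimes \sigma_i$ is
$\pm\gamma(s, \phi)\gamma(-s, \phi)$ times a factor which depends only on $s$, $q$ and the root datum.
Here the additive character has conductor $\oo_i$.
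By (K2), the function $|\gamma(s, \phi)\gamma(-s, \phi)|$ is independent of $i$.
Its limit as $\mathrm{Re}(s) \to \infty$ is $q^{c+d}$,
where $c$ is the conductor of $\phi$ and $d \geq 0$ is the degree of $L(s, \phi)^{-1}$.
Hence $c$ is bounded, and the theory of newforms bounds the level of $\pi_\phi$.
\end{proof}

We will use the following remark twice.
\begin{enumerate}
\item[$(\ast)$]
Given a function $\tl{g}$ on $\tl{G}$ over a local field and $m \geq 1$,
there is a function of level $m$ with the same trace as $\tl{g}$ on every $\tl\pi_\psi$ of level $m$.
\end{enumerate}
Indeed, let $e$ be the idempotent of $K_m$.
The projection of $\tl{g}$ to the factor of level $m$ can be written as $\sum_j (\alpha_j * e * \beta_j)\theta$,
and we take $\sum_j (e * \beta_j * \theta(\alpha_j) * e)\theta$.

\begin{lem}\label{transfer}
Let $f \in C_c^\infty(G(F))$ and let $I$ be an infinite set of indices.
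Then there is $\tl{f} \in C_c^\infty(\tl{G}(F))$ such that $f_i$ and $\tl{f}_i$ match for infinitely many $i \in I$.
In particular, $f$ and $\tl{f}$ match.
\end{lem}
\begin{proof}
Let $f$ have level $m$, and let $m'$ be as in Lemma \ref{conductor}. We consider only large $i$.
For a tempered parameter $\phi$ of level $m'$ over $F$, put $L_i(\phi) = \ep_i(\phi)\Theta_{\phi_i}(f_i)$.
\par

We claim that only finitely many functions $L_i$ occur.
Consider the map which sends a discrete series $\sigma$ of level $m$, on $G$ or on a smaller group,
to the parameter $\phi$ with $\sigma_i \in \Pi_{\phi_i}$.
It is a map between two fixed finite sets.
By (A1) and (K2), it determines the parameter of $\pi_i$ for every tempered $\pi$ of level $m$,
and hence the function $\phi \mapsto \Theta_{\phi_i}(f_i)$.
Next, the tempered parameters of level $m'$ form finitely many connected families under unitary unramified twists.
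Both traces in \eqref{sign} are continuous on each family, so $\ep_i$ is constant on it.
The claim follows.
\par

Shrink $I$ so that $L_i$ is independent of $i \in I$, and fix $i_0 \in I$.
By (A2), $(\ast)$ and (K1), there is $\tl{f}$ of level $m'$ over $F$ with
$\tr\tl\pi_\phi(\tl{f}) = L_{i_0}(\phi)$ for all tempered $\phi$ of level $m'$.
For every $i \in I$, we then have $\tr\tl\pi_{\phi_i}(\tl{f}_i) = \Theta_{\phi_i}(f_i)$ by \eqref{sign}.
For a tempered parameter over $F_i$ which is not of level $m'$, both sides vanish.
So $f_i$ and $\tl{f}_i$ match by (A2).
\end{proof}

\subsection{Globalization of parameters}
Let $F'$ be a local function field whose residue field contains that of $F$.

\begin{prop}\label{globalize}
Let $J = J_1 \sqcup J_2$ be a finite set.
For $j \in J$, let $\phi_j$ and $\phi'_j$ be discrete representations over $F$ and over $F'$,
of the same dimension $d_j$ and the same type.
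For $j \in J_2$, let $\kappa'_j$ be an irreducible two-dimensional orthogonal representation of $W_{F'}$.
Then for every sufficiently large $\ell$ there are a global field $k$,
places $v \neq w$ with $k_v \cong F$ and $k_w \cong F'$,
and pairwise non-isomorphic, geometrically irreducible $\ell$-adic representations $\tau_j$,
unramified almost everywhere and self-dual of the type of $\phi_j$, such that
\[
(\tau_{j,v}, \tau_{j,w}) =
\begin{cases}
(\phi_j, \ \phi'_j) & \text{if } j \in J_1, \\
(\phi_j \oplus \phi_j, \ \phi'_j \otimes \kappa'_j) & \text{if } j \in J_2.
\end{cases}
\]
\end{prop}
\begin{proof}
We write $\Gamma_L$ for the absolute Galois group of a field $L$.
Let $H_j$ be $\mathrm{O}_{d_j}$ or $\Sp_{d_j}$ according to the type of $\phi_j$.
Let $D_j$ be the image of $\kappa'_j$, which is finite.
\par

First we show that the local parameters are rigid modulo $\ell$.
The group $\phi_j(W_F)$ is finite, so $\phi_j$ is defined over a number field.
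For $\ell$ large, the associated $\ell$-adic representation is a homomorphism $r_j \colon \Gamma_F \to H_j(\OO)$,
where $\OO$ is the ring of integers of a finite extension of $\Q_\ell$.
Let $\F$ be the residue field of $\OO$ and let $\hh_j$ be the Lie algebra of $H_j$ over $\F$.
In characteristic zero, the adjoint representation has no invariants because $\phi_j$ is discrete.
Its Tate twist by $1$ has none because $\phi_j$ is tempered.
Each of these statements is the injectivity of a linear map over a number field,
built from the finite image of inertia, the monodromy operator and a Frobenius element.
So $H^0(F, \hh_j) = H^0(F, \hh_j(1)) = 0$ for $\ell$ large.
Local duality and the Euler characteristic formula give $H^1(F, \hh_j) = 0$.
Therefore every $H_j$-valued lift of the reduction $\bar{r}_j$ is conjugate to $r_j$.
The same holds for the representation $r'_j$ attached to $\phi'_j$.
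We also take $\ell$ prime to all $2d_j$ and $|D_j|$,
and so large that $H_j(\F)$ is absolutely irreducible on $\F^{d_j}$.
\par

Next we globalize modulo $\ell$.
Put $\Delta = \prod_{j \in J} H_j(\F) \times \prod_{j \in J_2} D_j$.
Realize $F$ and $F'$ as completions of $\F_q(t)$ at two distinct places.
At these places we have the homomorphisms $((\bar{r}_j), 1)$ and $((\bar{r}'_j), (\kappa'_j))$ to $\Delta$.
For each cyclic subgroup of $\Delta$, choose a further place, of suitable degree,
and a totally ramified local extension with that Galois group.
Moret-Bailly's theorem \cite{MB} provides a finite extension $k$ of $\F_q(t)$,
totally split at all these places,
and a homomorphism $\Gamma_k \to \Delta$ which restricts to the given local ones up to conjugacy.
The image of the geometric Galois group is normal and contains a conjugate of each cyclic subgroup.
So it is all of $\Delta$.
Fix $v$ and $w$ above the first two places.
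Let $\bar\tau_j^0$ and $\kappa_j$ be the projections to $H_j(\F)$ and $D_j$.
\par

Finally we lift $\bar\tau_j^0$. There is nothing to do if $d_j = 1$.
Otherwise, let $C$ be an affine curve with function field $k$ on which $\bar\tau_j^0$ is unramified.
Let $R$ be the universal ring of $H_j$-valued deformations of $\bar\tau_j^0$, as a representation of $\pi_1(C)$.
We have $H^0(\pi_1(C), \hh_j) = 0$.
The geometric fundamental group has $\ell$-cohomological dimension at most $1$,
so the Hochschild--Serre spectral sequence gives $\dim H^1 = \dim H^2$.
Thus $R$ is a quotient of $\OO[[x_1, \dots, x_g]]$ by $g$ elements, and $\dim R \geq 1$.
Since $\hh_j$ is a direct summand of $\mathfrak{sl}_{d_j}$,
the ring $R$ is also a quotient of the ring of $\GL_{d_j}$-valued deformations with fixed determinant.
That ring is finite over $\OO$ whenever $\ell \nmid 2d_j$ and
the residual representation is geometrically absolutely irreducible,
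by de Jong \cite[Theorem 3.5]{dJ} and Gaitsgory \cite{Gai}.
Hence $R$ has a point in characteristic zero.
This gives a lift $\tau_j^0$, whose localizations at $v$ and $w$ are $\phi_j$ and $\phi'_j$ by rigidity.
\par

Put $\tau_j = \tau_j^0$ for $j \in J_1$ and $\tau_j = \tau_j^0 \otimes \kappa_j$ for $j \in J_2$.
Their reductions are absolutely irreducible and pairwise non-isomorphic representations of $\Delta$.
This gives the remaining assertions.
\end{proof}

\subsection{The elliptic terms}
\begin{prop}\label{comparison}
Let $\tl{f} = \otimes_x \tl{f}_x$ be a test function on $\tl{G}(\A)$ such that $\tl{f}_w$ is balanced.
\begin{enumerate}
\item If $\chi_*\tl{f}_v = 0$ for some $v \neq w$, then $J_{\tl{G}}(\tl{f}) = 0$.
\item If $f = \otimes_x f_x$ matches $\tl{f}$ at every place and $f_w$ is balanced above the same set $U$,
then $\nu_G J_G(f) = \nu_{\tl{G}} J_{\tl{G}}(\tl{f})$.
\end{enumerate}
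\end{prop}
\begin{proof}
We compute \eqref{geom} for either space $X$, writing $f$ for the test function.
Only finitely many $a \in A(k)$ contribute, and they lie in $A^\el(k_w)$.
Fix one, put $T = T_a$, and fix a Haar measure $\prod_x dt_x$ on $T(\A)$.
Let $SO_a(f_x)$ be the sum, over the orbits in $X_a(k_x)$,
of the orbital integrals of $f_x$ with respect to $dg_x/dt_x$.
\par

Choose a base point in $X_a(k)$, using Lemma \ref{fibres}.
For $L = k$ or $L = k_x$, the orbits in $X_a(L)$ are parametrized by
$D(L) = \ker(H^1(L, T) \to H^1(L, X^0))$.
If $X^0 \neq \SO_{2n+1}$, then $D(L) = H^1(L, T)$.
(For $\PGL_N$, note that $T$ lifts to $\GL_N$.)
If $X^0 = \SO_{2n+1}$, we use that $H^1(L, \mathrm{GSpin}_{2n+1})$ is trivial \cite{BT, Ha}.
Then $D(L)$ is the kernel of a homomorphism $H^1(L, T) \to \mathrm{Br}(L)$.
A Brauer class of $k$ which is trivial outside $w$ is trivial.
So in all cases, $D(k)$ is the full preimage of $\bigoplus_{x \neq w} D(k_x)$ under
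\begin{equation}\label{loc}
H^1(k, T) \longrightarrow \bigoplus_{x \neq w} H^1(k_x, T).
\end{equation}
\par

We have $H^1(k, T) = K_a^\times/\mathrm{N}(E_a^\times)$,
and $E_a/K_a$ is a product of $r$ separable quadratic field extensions for some $r$.
Class field theory gives an exact sequence
\[
0 \to H^1(k, T) \to \bigoplus_x H^1(k_x, T) \to (\Z/2\Z)^r \to 0.
\]
Since $T$ is anisotropic at $w$, the summand at $w$ maps onto $(\Z/2\Z)^r$.
Hence \eqref{loc} is surjective, with kernel of order $2^{-r}|H^1(k_w, T)|$.
At almost all places only the orbit of the base point meets the support of $f_x$.
At $w$, every orbital integral equals $SO_a(f_w)/\nu_X$.
The contribution of $a$ to $\nu_X J_X(f)$ is therefore
\begin{equation}\label{term}
2^{-r} |H^1(k_w, T)| \, \vol(T(k) \backslash T(\A)) \prod_x SO_a(f_x).
\end{equation}
\par

It remains to compare $SO_a(f_x)$ with $\chi_*f_x$.
Dividing an invariant volume form on $X$ by the standard form on $A$,
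we obtain an $X^0$-invariant volume form on $X_a$.
By Lemma \ref{fibres}, it is the quotient of the corresponding form on $X^0$
by an invariant volume form $\omega_X$ on $T$, defined over $k$.
Hence the density of $\chi_*f_x$ at $a$ is $SO_a(f_x) \cdot dt_x/|\omega_X|_x$.
This proves (1).
We have $\omega_{\tl{G}} = e\,\omega_G$ for some $e \in k^\times$.
In the situation of (2), we get $SO_a(\tl{f}_x) = |e|_x SO_a(f_x)$ for all $x$.
By the product formula, \eqref{term} is the same for $G$ and for $\tl{G}$.
\end{proof}

\begin{lem}\label{atoms}
Let $\Psi$ be a global parameter unramified outside $S$, and put $c = c(\Psi)$.
Then there is a constant $C \neq 0$ such that
\[
J_{\tl{G},c}(\tl{f}_S) = C \prod_{x \in S} \tr\tl\pi_{\Psi_x}(\tl{f}_x),
\qquad
J_{G,c}(f_S) = \sum_\Pi m(\Pi) \tr\Pi_S(f_S).
\]
Here $\Pi$ runs over the irreducible representations which are unramified outside $S$ with Satake parameters $c$,
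and $m(\Pi)$ is the multiplicity of $\Pi$ in $L^2_\disc(G(k) \backslash G(\A))$.
\end{lem}
\begin{proof}
Consider $\tl{G}$ first.
By \cite{MW} and the uniqueness of isobaric decompositions,
there is only one pair $(M, \sigma)$ with Satake parameters $c$, up to conjugacy.
The factors of $\sigma$ are the discrete representations attached to the $\tau_j \boxtimes S_{b_j}$.
They are self-dual and distinct, so exactly one $u$ fixes $\sigma$, and this $u$ is regular.
Since the $\tau_j$ are geometrically irreducible, no non-trivial character of $M(\A)/M(\A)^1$ fixes $\sigma$.
The representation $\Ind(\sigma) = \otimes_x \pi_{\Psi_x}$ is irreducible,
so its extension to $\tl{G}(\A)$ is unique up to a scalar.
This gives the first formula.
\par

For $G$, we must exclude the triples with $M \neq G$.
Such a $\sigma$ has a general linear factor,
attached to some $\tau \boxtimes S_b$ with $\tau$ unitary cuspidal.
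By \cite{VL}, applied to the cuspidal support of $\sigma$,
the Satake parameters of $\Ind(\sigma)$ come from a semisimple $\ell$-adic representation of the Weil group of $k$
which contains $(\tau \oplus \tau^\vee)|\cdot|^{(b-1)/2}$.
By Chebotarev's theorem, this representation is
\[
\bigoplus_j \tau_j \otimes \bigl( |\cdot|^{(b_j-1)/2} \oplus \dots \oplus |\cdot|^{-(b_j-1)/2} \bigr),
\]
which is multiplicity free.
As $\tau$ is unitary, it is one of the $\tau_j$, and so it is self-dual.
Then $\tau|\cdot|^{(b-1)/2}$ occurs twice, a contradiction.
\end{proof}

We call a local $A$-parameter $\psi$ \emph{stable} if $\tr\tl\pi_\psi(\tl{f})$ depends only on $\chi_*\tl{f}$.
We call it \emph{visible} if $\tr\tl\pi_\psi(\tl{f}) \neq 0$ for some balanced $\tl{f}$.

\begin{cor}\label{stable}
Let $\Psi$ be a global parameter. If $\Psi_w$ is visible, then $\Psi_v$ is stable for every $v \neq w$.
\end{cor}
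\begin{proof}
Suppose that $\chi_*\tl{f}_v = 0$.
Let $S$ contain $v$, $w$ and the ramified places.
For $x \in S \setminus \{v\}$, choose $\tl{f}_x$ with nonzero trace on $\tl\pi_{\Psi_x}$, with $\tl{f}_w$ balanced.
By Proposition \ref{comparison} (1), $J_{\tl{G}}(\tl{f}_S \otimes h\theta) = 0$ for all $h$.
Hence $J_{\tl{G},c(\Psi)}(\tl{f}_S) = 0$, and Lemma \ref{atoms} gives $\tr\tl\pi_{\Psi_v}(\tl{f}_v) = 0$.
\end{proof}

\subsection{The case of discrete $L$-parameters}
The next proposition replaces the local integrability of characters.

\begin{prop}\label{discrete}
Let $\phi$ be a discrete $L$-parameter for $G$ over $F$.
\begin{enumerate}
\item $\phi$ is stable.
\item $\phi$ and $\hat\phi$ are visible.
\item There is $m$ such that, for large $i$, all members of $\Pi_{\phi_i}$ have level $m$.
\end{enumerate}
\end{prop}
\begin{proof}
Let $\phi' = \1 \boxtimes S_N$ be the Steinberg parameter.
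Then $\tl\pi_{\hat\phi'}$ is one-dimensional.
By \eqref{aubert}, we have $\tr\tl\pi_{\phi'}(\tl{f}) = \pm\int \tl{f}$ for elliptic $\tl{f}$.
So $\phi'$ is visible.
Proposition \ref{globalize} gives $\tau$ with $\tau_v = \phi$ and $\tau_w = \phi'$.
If $N$ is odd, replace $\tau$ by $\tau \otimes \det\tau$, which changes nothing at $v$ and $w$.
Then $\tau \boxtimes S_1$ is a global parameter, and Corollary \ref{stable} gives (1).
\par

Fix a large $i_0$.
Take a function on $\tl{G}(F_{i_0})$ matching a pseudo-coefficient of a member of $\Pi_{\phi_{i_0}}$.
By $(\ast)$ and (K1), we obtain a function $\tl{f}$ over $F$, of the same level as $\phi$,
whose trace is $\pm 1$ on $\tl\pi_\phi$ and $0$ on all other tempered parameters for $G$.
By \eqref{sign}, the function $\tl{f}_i$ has the same property for all large $i$.
By (A2), $\pm\tl{f}_i$ then matches $f_\pi$ for \emph{every} $\pi \in \Pi_{\phi_i}$, with a sign independent of $\pi$.
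Let $d\gamma$ be the positive measure on elliptic regular classes of $G(F_i)$
given by the Weyl integration formula.
By (A5), for every $\pi \in \Pi_{\phi_i}$ we have
\begin{equation}\label{pseudo}
\chi_*\tl{f}_i = \pm \chi_*\bigl( \overline{\Theta_\pi(\gamma)} \, d\gamma \bigr).
\end{equation}
\par

By (1), the measure $\chi_*\tl{f}$ is nonzero.
So there is a compact open $U \subset A^\reg(F)$ with $\chi_*\tl{f}(U) \neq 0$.
We may assume that $U$ is contained in $A^\el(F)$ or is disjoint from it.
By Lemma \ref{close} and \eqref{pseudo}, the first case holds, and
\begin{equation}\label{nonzero}
\int_{\chi(\gamma) \in U_i} \Theta_\pi(\gamma) \, d\gamma = \pm \overline{\chi_*\tl{f}(U)} \neq 0
\end{equation}
for large $i$ and all $\pi \in \Pi_{\phi_i}$.
The left-hand side is $\tr\pi(f_{\mathrm{EP}}^{U_i})$ by (A5).
The Euler--Poincar\'e functions over $F$ and $F_i$ correspond under (K1).
So $f_{\mathrm{EP}}^{U_i}$ has a level independent of $i$, by Lemma \ref{close} (1).
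This proves (3).
\par

Averaging \eqref{pseudo} over $\pi$ and using (A1), we obtain
\[
\tr\tl\pi_\phi(\tl{f}^U)
= \pm \int_{U_i} S_{\phi_i} \, d\chi_*\tl{f}_i
= \frac{\pm 1}{|\Pi_{\phi_i}|} \int_{\chi(\gamma) \in U_i} |S_{\phi_i}(\chi(\gamma))|^2 \, d\gamma.
\]
The sum of \eqref{nonzero} over $\pi$ shows that the last integral is nonzero.
Now cut $U$ into small pieces.
By Lemma \ref{balanced} and (1), some balanced function has nonzero trace on $\tl\pi_\phi$.
By \eqref{aubert}, it also has nonzero trace on $\tl\pi_{\hat\phi}$.
This proves (2).
\end{proof}

\subsection{Local $A$-packets}
\begin{prop}\label{packets}
Let $\psi$ be an $A$-parameter for $G$ over $F$.
\begin{enumerate}
\item There is a matching pair $(f, \tl{f})$ with $\tr\tl\pi_\psi(\tl{f}) \neq 0$.
\item If $\psi$ is stable, then it has a packet,
and $\Pi_{\psi_i} = \{\pi_i \mid \pi \in \Pi_\psi\}$ for large $i$.
\end{enumerate}
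\end{prop}
\begin{proof}
Consider the supercuspidal support of a member of $\Pi_{\psi_i}$.
By (A3), its general linear factors come from a finite set independent of $i$.
Its classical factor lies in $\Pi_{\phi_i}$, where $\phi$ belongs to a finite set of discrete parameters over $F$.
By Proposition \ref{discrete} (3), this factor has bounded level, so it also comes from a finite set.
Hence $\ep_i(\psi)\Theta_{\psi_i}$ corresponds under (K1) to a nonzero virtual character $\Theta^{(i)}$ of $G(F)$,
and $\Theta^{(i)}$ takes only finitely many values.
\par

Let $\Theta$ be a value taken on an infinite set $I$, and let $f \in C_c^\infty(G(F))$.
Choose $\tl{f}$ as in Lemma \ref{transfer}.
For suitable large $i \in I$, (A1) and \eqref{sign} give
\[
\Theta(f) = \ep_i(\psi)\Theta_{\psi_i}(f_i) = \ep_i(\psi)\tr\tl\pi_{\psi_i}(\tl{f}_i) = \tr\tl\pi_\psi(\tl{f}).
\]
Since $\Theta \neq 0$, this proves (1).
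If $\psi$ is stable, the identity holds for every $\tl{f}$ matching $f$.
So $\Theta$ defines a packet.
The identity also determines $\Theta$, so the sequence $\Theta^{(i)}$ is eventually constant.
\end{proof}

\subsection{Proof of Theorem \ref{global}}\label{sec.global}
By Proposition \ref{discrete} (2), $\Psi_w$ is visible.
By Corollary \ref{stable} and Proposition \ref{packets} (2), $\Psi_x$ has a packet for $x \neq w$.
\par

Let $S$ contain $V$, $w$ and the ramified places of $\Psi$.
For $x \in S \setminus V$, fix a matching pair $(f_x, \tl{f}_x)$ with $\tr\tl\pi_{\Psi_x}(\tl{f}_x) \neq 0$.
For $x \neq w$ we use Proposition \ref{packets} (1).
At $w$ we take both functions balanced, using visibility and Lemma \ref{balanced}.
For $x \in V$, let $f_x$ be arbitrary and let $\tl{f}_x$ match it.
By Proposition \ref{comparison} (2),
\[
\nu_G J_G(f_S \otimes b(h)) = \nu_{\tl{G}} J_{\tl{G}}(\tl{f}_S \otimes h\theta)
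\]
for all spherical $h$ outside $S$.
Semisimple classes in $\widehat{G}$ are determined by their images in $\GL_N(\C)$.
We may therefore compare the masses at $c(\Psi)$ on the two sides.
Lemma \ref{atoms} gives
\[
\sum_\Pi m(\Pi) \tr\Pi_{S \setminus V}(f_{S \setminus V}) \tr\Pi_V(f_V)
= C' \prod_{x \in V} \sum_{\pi \in \Pi_{\Psi_x}} \ep_\pi \tr\pi(f_x),
\]
where $C' \neq 0$ does not depend on $f_V$.
For $f_V$ of a given level, the sum on the left is finite.
The representation $\otimes_{x \in V} \pi_x$ occurs on the right with coefficient $\pm C'$.
By the linear independence of characters, it is isomorphic to $\Pi_V$ for some $\Pi$ with $m(\Pi) > 0$.
\qed

\subsection{Proof of Theorem \ref{main}}\label{sec.main}
\begin{lem}\label{goodglobal}
Let $\psi$ be an $A$-parameter of good parity over $F$.
Then there is a global parameter $\Psi$, over a field $k$ with places $v \neq w$,
such that $k_v \cong F$, $\Psi_v = \psi$, and $\Psi_w = \hat\phi$ with $\phi$ discrete.
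\end{lem}
\begin{proof}
Grouping isomorphic summands in pairs, we can write
\[
\psi = \bigoplus_{j \in J_1} \phi_j \boxtimes S_{b_j} \oplus
\bigoplus_{j \in J_2} (\phi_j \oplus \phi_j) \boxtimes S_{b_j},
\]
where each $\phi_j$ is discrete, of dimension $d_j$, and the $b_j$ with $j \in J_1$ are distinct.
\par

Take $F'$ with a large residue field, of order $q'$.
Let $L/F'$ be the unramified quadratic extension,
and let $\omega$ be the unramified quadratic character of $L^\times$.
The tame characters $\xi$ of $L^\times/F'^\times$ form a cyclic group of order $q'+1$.
If $\xi^2 \neq 1$, then $\Ind(\xi)$ is an irreducible orthogonal representation of $W_{F'}$,
and $\Ind(\xi\omega)$ is an irreducible symplectic one.
Since $q'$ is large, we can choose such characters $\xi_{j,r}$, for $j \in J$ and $1 \leq r \leq d_j/2$,
and $\eta_j$, for $j \in J_2$, so that the characters
\[
\xi_{j,r}^{\pm 1}, \qquad \eta_j^{\pm 1}, \qquad \xi_{j,r}^{\pm 1}\eta_j^{\pm 1}
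\]
are pairwise distinct.
Let $\phi'_j$ be the sum of the $\Ind(\xi_{j,r})$ or of the $\Ind(\xi_{j,r}\omega)$, according to the type of $\phi_j$.
If $d_j$ is odd, add the trivial character to $\phi'_j$.
Put $\kappa'_j = \Ind(\eta_j)$.
\par

Let the $\tau_j$ be given by Proposition \ref{globalize}, and put $\Psi = \bigoplus_j \tau_j \boxtimes S_{b_j}$.
Then $\Psi_v = \psi$, and $\Psi_w$ is trivial on the first $\SL_2(\C)$.
All summands of $\Psi_w$ have the type of $\widehat{G}$.
Those coming from two-dimensional representations of $W_{F'}$ are distinct,
because $\Ind(\xi) \otimes \Ind(\eta) = \Ind(\xi\eta) \oplus \Ind(\xi\eta^{-1})$.
The others are of the form $\1 \boxtimes S_1 \boxtimes S_{b_j}$ with $j \in J_1$, so they are distinct too.
If $N$ is even, $\det\Psi$ is trivial.
If $N$ is odd, twist all $\tau_j$ by the quadratic character $\det\Psi$, which is trivial at $v$.
\end{proof}

By Lemma \ref{goodglobal} and Theorem \ref{global}, every $\psi$ of good parity has a packet,
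and all its members satisfy (c).
Such a $\psi$ is stable by Corollary \ref{stable}, so Proposition \ref{packets} (2) applies to it.
\par

Suppose that $\pi$ is of good parity and lies in some packet $\Pi_\psi$.
The existence of a packet implies that $\psi$ is stable:
if $\chi_*\tl{f} = 0$, then $\tl{f}$ matches $0$.
So $\pi_i \in \Pi_{\psi_i}$ for large $i$.
By (K2), (K3) and (A3), $\psi$ is of good parity.
This proves (b) $\Rightarrow$ (c).
The implication (c) $\Rightarrow$ (a) is clear.
\par

Finally, assume (a).
For large $i$, the representation $\pi_i$ is of good parity by (K2) and (K3).
It is unitary by Theorem \ref{unitarity}, whose proof is independent of this section.
By \cite[Theorem 1.1]{AM}, it lies in the packet of an $A$-parameter $\psi^{(i)}$ over $F_i$.
By (A3) and Lemma \ref{conductor}, $\psi^{(i)}$ is of good parity and of bounded level.
There are only finitely many such parameters over $F$.
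Hence $\psi^{(i)} = \psi_i$ for a fixed $\psi$ of good parity and infinitely many $i$.
Proposition \ref{packets} (2) gives $\pi \in \Pi_\psi$, which is (b).
\qed

\section{Beyond good parity}
\subsection{Statement}
If $\pi_i$ is unitary for infinitely many $i$, then so is $\pi$,
because positivity can be checked on each space $\pi^{K_m}$.
The converse is not formal, since a fixed $F_i$ agrees with $F$ only up to a finite level.

\begin{thm}\label{unitarity}
Let $H$ be a split connected reductive group and let $m \geq 1$.
For all large $i$, an irreducible representation $\pi$ of $H(F)$ of level $m$ is unitary
if and only if $\pi_i$ is unitary.
\end{thm}

For an irreducible representation $\pi$ of $G(F)$, there is a unique irreducible $\pi_\good$ of good parity
such that $\pi \hookrightarrow \tau \rtimes \pi_\good$,
where no member of the supercuspidal support of $\tau$ is of good parity.
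In characteristic zero this is \cite[Lemma 2.3]{CZ}, and it carries over to $F$ by (K2) and (K3).

\begin{cor}\label{goodpart}
If $\pi$ is an irreducible unitary representation of $G(F)$,
then $\pi_\good$ is of Arthur type and is a local component of a discrete automorphic representation.
\end{cor}
\begin{proof}
For large $i$, the representation $\pi_i$ is unitary.
By \cite[Theorem 3.1]{AM}, $(\pi_i)_\good = (\pi_\good)_i$ is of Arthur type, hence unitary.
So $\pi_\good$ is unitary, and Theorem \ref{main} applies.
\end{proof}

\subsection{Proof of Theorem \ref{unitarity}}
Identify the two Hecke algebras of level $m$ with one $*$-algebra $\HH$, with unit $e$.
Let $H'$ be either $H(F)$ or $H(F_i)$, and let $\epsilon$ be a self-adjoint idempotent in $C_c^\infty(H')$.
A finite-dimensional $\HH$-module $M$ corresponds to a representation $V$ of $H'$, and
\[
\epsilon V = \epsilon C_c^\infty(H') e \otimes_\HH M = \Hom_\HH(P_\epsilon, M),
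\]
where $P_\epsilon = e C_c^\infty(H') \epsilon$ is a finitely generated projective $\HH$-module.
Put $r_\epsilon(M) = \dim \epsilon V$.
An invariant hermitian form on $M$ extends uniquely to $V$,
by $\langle x \otimes v, y \otimes v' \rangle = \langle y^*x v, v' \rangle$.
The extension is non-degenerate if the form on $M$ is.
In that case let $s_\epsilon(M)$ be its signature on $\epsilon V$,
that is, the positive index minus the negative index.
\par

Suppose that one of $\pi$ and $\pi_i$ is unitary.
Then $M = \pi^{K_m}$ carries a positive-definite invariant form.
We claim that there are finitely many simple tempered modules $\tau$ and integers $a_\tau$ such that
\begin{equation}\label{signature}
s_\epsilon(M) = \sum_\tau a_\tau r_\epsilon(\tau)
\end{equation}
for \emph{both} groups $H'$ and all $\epsilon$.
\par

For the group $H(F_i)$ alone, this is the signature theorem of Vogan and Barbasch--Moy
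(\cite{V, BM}; see \cite[Theorem 3.4]{Ci}).
Its proof deforms the Langlands exponent to zero and proceeds by induction on that exponent.
It obtains \eqref{signature} as an integral combination of finitely many relations of the following three kinds.
\begin{itemize}
\item
The function $s_\epsilon$ is additive in orthogonal sums and changes sign with the form.
Moreover $s_\epsilon(M') = s_\epsilon(L^\perp/L)$ for every isotropic submodule $L$ of $M'$.
\item
Consider a real analytic one-parameter family of modules with generically non-degenerate forms.
Then $s_\epsilon$ is constant between degenerate points.
Its values just above and just below such a point are $\sum_j s_\epsilon(Y_j)$ and $\sum_j (-1)^j s_\epsilon(Y_j)$,
where the $Y_j$ are the layers of the Jantzen filtration.
\item
If $\tau$ is simple and tempered, with its positive-definite form, then $s_\epsilon(\tau) = r_\epsilon(\tau)$.
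\end{itemize}
All the modules, families and layers involved are objects over $\HH$.
The first two kinds of relations hold for $H(F)$ as well.
Indeed, the functor $M \mapsto \epsilon V$ is given by a finitely generated projective module
and commutes with hermitian duality.
So it takes analytic families to analytic families and Jantzen layers to Jantzen layers.
The third kind holds for $H(F)$ by (K2), since tempered representations are unitary.
This proves the claim.
\par

Put $Z = M - \sum_\tau a_\tau \tau$ in the Grothendieck group.
By \eqref{signature}, the representation of $H'$ attached to $M$ is unitary
if and only if $r_\epsilon(Z) = 0$ for all $\epsilon$ on $H'$.
By assumption this holds for one of the two groups.
For that group, every irreducible representation of every compact open subgroup has multiplicity zero in $Z$.
Now let $P$ be any finitely generated projective representation.
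Then the function $\dim\Hom(P, \cdot)$ is a linear combination of such multiplicities.
This is a consequence of the abstract Selberg principle, valid over every non-archimedean local field;
see \cite[Lemma 2.4, Proposition 2.5]{Ci}.
Hence $\dim\Hom_\HH(P, Z) = 0$ for every finitely generated projective $\HH$-module $P$.
Taking $P = P_\epsilon$ with $\epsilon$ on the other group, we conclude that the other representation is unitary.
\qed

\section{Remarks on further extensions}
\subsection{The automorphic spectrum}
We have not proved Arthur's classification over function fields.
In particular, we do not treat the ordinary endoscopic character identities or the multiplicity formula.
Theorem \ref{main} leaves two natural questions open.

\begin{qu}
Can the field $k$ in Theorem \ref{main} (c) be prescribed?
Is every local component of a discrete automorphic representation over a function field of Arthur type,
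whatever its parity?
\end{qu}

Since Theorem \ref{global} holds over any $k$,
a positive answer to the first question would follow from Lemma \ref{goodglobal} over a given field.
For the second, Corollary \ref{goodpart} settles the good parity part.

\subsection{Inner forms}
The hypothesis on the characteristic in \cite{AM} can be removed, but some hypothesis on the group is needed.
Let $D$ be the quaternion division algebra over a non-archimedean local field.
Let $G'$ be the non-split inner form of $\Sp_6$.
It has rank one, and its minimal Levi subgroup is $D^\times \times \SL_1(D)$.
Put $I(s) = |\mathrm{Nrd}|^s \rtimes \1$.
The trivial representation is a quotient of $I(5/2)$.
The group $G'$ acts on a tree, and its spherical functions with real parameter $|s| \leq 5/2$ are positive definite.
So the spherical constituent $\pi$ of $I(3/2)$ is unitary.
\par

The trivial representations of $D^\times$ and $\SL_1(D)$ have the parameters $S_2$ and $S_3$.
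The infinitesimal parameter of $\pi$ in $\SO_7(\C)$ therefore has the exponents
\[
2, \ 1, \ 1, \ 0, \ -1, \ -1, \ -2.
\]
They are integers, so $\pi$ is of good parity.
They are not the exponents of any $\lambda_\psi$, because $1$ occurs more often than $0$.
Thus $\pi$ is not of Arthur type for any theory of $A$-packets which respects infinitesimal parameters.

\end{document}
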